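# Secure source coding with a rate-limited helper: stronger bounds and new exact regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villard and Piantanida gave inner and outer bounds for source coding with a rate-limited helper and an eavesdropper who has side information. We strictly improve both bounds. For lossless coding of a ternary source, each improvement changes the helper rate by an unbounded factor. We determine the exact region under logarithmic loss when the eavesdropper's channel is less noisy than the helper's. For Gaussian sources with quadratic distortion, we determine the region exactly in the same regime, and within half a bit of equivocation for all parameters. We also show that Gaussian test channels are not always optimal, even with time sharing.

## 1. The problem and previous results

Let $(A_i,C_i,E_i)$ be i.i.d. Alice sends $J=f_A(A^n)$ and Charlie sends $K=f_C(C^n)$. Bob estimates $A^n$ from $(J,K)$, and Eve sees $(J,E^n)$.

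A tuple $(R_A,R_C,D,\Delta)\in\mathbb R_+^3\times\mathbb R$ is *achievable* if, for every $\varepsilon>0$, some code has rates at most $R_A+\varepsilon$ and $R_C+\varepsilon$, mean distortion at most $D+\varepsilon$, and
$$H(A^n|J,E^n)\ge n(\Delta-\varepsilon).$$
The achievable region $\mathcal R^*$ is closed and convex. It depends only on the laws of $(A,C)$ and $(A,E)$. Logarithms are natural, and alphabets are finite unless stated otherwise. *Lossless* means Hamming distortion with $D=0$.

Villard and Piantanida [1] use the constraints
$$
\begin{align}
R_A&\ge I(V;A|W),\tag{1}\\
R_C&\ge I(W;C|V),\tag{2}\\
R_A+R_C&\ge I(V,W;A,C),\tag{3}\\
D&\ge \mathbb E\,d(A,\hat A(V,W)),\tag{4}\\
\Delta&\le H(A|V,W)+I(A;W|U)-I(A;E|U),\tag{5}\\
\Delta-R_C&\le H(A|V)-I(A;E|U)-I(W;C|V).\tag{6}
\end{align}
$$
Their Theorems 1 and 2 state that $\mathcal R_{\rm in}^{\rm VP}\subseteq\mathcal R^*\subseteq\mathcal R_{\rm out}^{\rm VP}$, where:

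- $\mathcal R_{\rm in}^{\rm VP}$ is the closed convex hull of these tuples over laws $P(a,c,e)P(v|a)P(u|v)P(w|c)$.
- $\mathcal R_{\rm out}^{\rm VP}$ is the closure of these tuples over laws satisfying only $U-V-A-(C,E)$ and $W-C-(A,E)$.

To my knowledge these are still the best general bounds. Exact regions are known for:

- uncoded side information at Bob [1, Theorem 3], with Gaussian versions studied in [4];
- lossless recovery of both sources [1, Theorem 4];
- an eavesdropper without side information, in the lossless case [3] and the quadratic Gaussian case [1, Proposition 6].

Related models, with a public helper link or a remote source, are treated in [5–7].

For lossy coding, $\mathcal R_{\rm in}^{\rm VP}$ inherits the suboptimality of Berger–Tung coding [8]. That argument does not apply to the lossless problem, posed by Gündüz, Erkip and Poor [2], where (1)–(4) are tight in the absence of secrecy. The Gaussian problem with side information at Eve is left open in [1], where a converse matching Gaussian test channels is expected.

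Throughout, write
$$I_W=I(A;W|U),\qquad I_E=I(A;E|U),\qquad r=I(C;W|A).$$
Under the inner-bound factorization, $I(W;C|V)=I(A;W|V)+r\le I_W+r$. Hence (2) implies $R_C\ge r$, the choice $R_C=I_W+r$ satisfies (2), and (5)–(6) become
$$\Delta\le H(A|V,W)-I_E+\min\{I_W,\;R_C-r\}.\tag{7}$$

## 2. New results

**Theorem 1 (inner bound).** Let $Z$ be a function of $A$ that is almost surely also a function of $C$. Take any law
$$P(a,c,e)P(x|z)P(v|a,x)P(u|v,x)P(w|c,x).$$
In (1)–(6), condition every information term on $X$, let $\hat A$ depend on $X$, and add $I(X;Z)$ to the right side of (3). The closed convex hull $\mathcal R_{\rm in}$ of the resulting tuples satisfies $\mathcal R_{\rm in}^{\rm VP}\subseteq\mathcal R_{\rm in}\subseteq\mathcal R^*$.

**Theorem 2 (outer bound).** Without loss of generality, take $C$ and $E$ independent given $A$. Consider laws $P(q)P(a,c,e)P(v|a,q)P(w|c,q)$ and functions $U$ of $(V,Q)$, and put $r_Q=I(C;W|A,Q)$. Let $\mathcal R_{\rm out}$ be the closure of the tuples that, for some such choice, satisfy (4) and
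$$
\begin{align}
R_A&\ge\max\{I(A;V|W),\ I(A;V|C,Q)\},\tag{8}\\
R_C&\ge I(A;W|V)+r_Q,\tag{9}\\
R_A+R_C&\ge I(A;V,W)+r_Q,\tag{10}\\
\Delta&\le H(A|V)-\max\{I(A;E|V),\ I(A;E|U)\},\tag{11}\\
\Delta&\le H(A|V,C,Q)+I(A;C|U)-I(A;E|U),\tag{12}\\
\Delta&\le H(A|V,W)+I(A;W|E,Q).\tag{13}
\end{align}
$$
Then $\mathcal R^*\subseteq\mathcal R_{\rm out}\subseteq\mathcal R_{\rm out}^{\rm VP}$.

Quantizing a common part identically at both encoders is an idea of Wagner, Kelly and Altuğ [8]. The use of a hidden independent variable $Q$ follows Wagner and Anantharam [9].

To show strictness, let $Z\sim\mathrm{Bern}(p)$, and let $B$ be independent and uniform on $[q]=\{1,\dots,q\}$, with $q\ge2$. Define the source as follows:

- If $Z=1$, then $A=C=\star$ and $E=B$.
- If $Z=0$, then $A=B$, and $C=E$ equals $B$ or an erasure "$?$" according to an independent fair coin.

Put $L=\ln(1/p)$ and fix $\theta\in(0,1)$. Under Hamming distortion, define for any region $\mathcal S$
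$$R(\mathcal S)=\inf\{R_C:(H(A),R_C,0,\theta pL)\in\mathcal S\}.$$

**Theorem 3 (both improvements are unbounded).** If $4p^{1-\theta}\le1$, then
$$
\begin{aligned}
R(\mathcal R_{\rm out}^{\rm VP})&\le 8\theta pL, &
R(\mathcal R_{\rm out})&\ge\tfrac14\big(e^{-2}p^{1-\theta+1/q}-p\big),\\
R(\mathcal R_{\rm in})&\le5p^{1-\theta}\ln(q+2), &
R(\mathcal R_{\rm in}^{\rm VP})&\ge\tfrac1{64}\big(\theta-\tfrac1q-\tfrac4L\big).
\end{aligned}
$$

For $q=2$, $\theta=3/4$ and $p\to0$, these four estimates have orders $pL$, $p^{3/4}$, $p^{1/4}$ and $1$. For $q=\lceil L\rceil$, the new bounds give the exact exponent, $R(\mathcal R^*)=p^{1-\theta+o(1)}$. Neither old bound has this exponent.

**Corollary.** In the lossless problem, $\mathcal R_{\rm in}^{\rm VP}$ is not tight on a nonempty open set of source laws with alphabet sizes $(3,4,3)$. In particular, it fails for some sources with no common part.

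Call $E$ *less noisy* than $C$ if $I(M;E)\ge I(M;C)$ for every input law and every $M-A-(C,E)$. This holds if $C$ is a degraded version of $E$. Under *logarithmic loss*, Bob outputs a distribution $\hat a$ and $d(a,\hat a)=-\ln\hat a(a)$.

**Theorem 4 (exact regions).**

(a) If $E$ is less noisy than $C$, the logarithmic-loss region is the closed convex hull, over laws $P(a,c,e)P(v|a)P(w|c)$, of the tuples satisfying (1)–(3) and
$$D\ge H(A|V,W),\qquad \Delta\le H(A|V,E).$$

(b) If $E$ is a function of $A$, the lossless region is the closure, over $W-C-A$, of the tuples satisfying
$$R_A\ge H(A|W),\quad R_C\ge r,\quad R_A+R_C\ge H(A)+r,\quad \Delta\le\min\{I(A;W|E),R_C-r\}.$$

Finally, let $A\sim\mathcal N(0,1)$, and let $C,E$ be jointly Gaussian with $A$, with correlations $\rho_C\in(0,1)$ and $\rho_E\in[0,1)$. Their signal-to-noise ratios are $s_C=\rho_C^2/(1-\rho_C^2)$ and $s_E=\rho_E^2/(1-\rho_E^2)$. Use squared error and differential entropy.

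Let $\mathcal G$ be the closure of the tuples for which some $1\le u\le v$ and $0\le w<s_C$ satisfy
$$R_A\ge\tfrac12\ln\frac{u(v+w)}{u+w},\qquad R_C\ge\tfrac12\ln\frac{s_C(u+w)}{(s_C-w)u},\qquad D\ge\frac1{v+w},$$
$$\Delta\le\tfrac12\ln\frac{2\pi e}{G},\qquad G=\min\Big\{v+s_E,\ \frac{(v+w)(u+s_E)}{u+w}\Big\}.$$
The Gaussian inner bound of [1, Proposition 5] is the subfamily $u=1$.

**Theorem 5 (quadratic Gaussian problem).**

(a) If $\rho_E\ge\rho_C$, then $\mathcal R^*=\mathcal G$.

(b) For all parameters, $\mathcal G\subseteq\mathcal R^*$, and $(R_A,R_C,D,\Delta)\in\mathcal R^*$ implies $(R_A,R_C,D,\Delta-\frac12\ln2)\in\mathcal G$.

(c) Fix $\rho_E\in(0,1)$. For all $\rho_C$ close enough to $1$, $\mathcal R^*$ is strictly larger than the region $\mathcal R_{\rm in}^{\rm VP}$ evaluated with jointly Gaussian auxiliaries, including time sharing.

## 3. Proof of Theorem 1

Constant $X$ gives the first inclusion. For the second, we apply [1, Theorem 1] to blocks of $k$ letters.

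Let $T$ be independent and uniform on $[k]$. The covering lemma gives functions $X^k=\phi_k(Z^k)$ such that $H(X^k)\le kI(X;Z)+o(k)$ and the law of $(Z_T,X_T)$ tends to $P(z,x)$. Generate $(U_i,V_i,W_i)$ memorylessly from $(A_i,C_i,X_i)$ with the given kernels. Both encoders can compute $X^k$. Therefore
$$U^*=(X^k,U^k),\qquad V^*=(X^k,V^k),\qquad W^*=(X^k,W^k)$$
have the inner-bound factorization for the block source.

Let $S$ be any subcollection of $(A,C,E,U,V,W)$. Subadditivity and continuity of entropy give
$$H(S^k|X^k)\le kH(S|X)+o(k),\qquad H(Z^k|S^k,X^k)\le kH(Z|S,X)+o(k).$$
The two left sides sum to
$$kH(Z)-H(X^k)+kH(S_T|Z_T,X_T)\ge kH(Z,S|X)-o(k).$$
So both upper bounds are tight, and $H(S^k|X^k)=kH(S|X)+o(k)$.

Each information term in (1)–(6) for the starred variables is a signed sum of such entropies, except for an additional $H(X^k)$ in (3). The distortion also converges. Divide by $k$ and use the closedness of $\mathcal R^*$. ∎

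## 4. Proof of Theorem 2

Fix a code and define
$$Q_i=(A^{i-1},E^{i-1},C_{i+1}^n),\quad V_i=(J,A^{i-1}),\quad W_i=(K,A^{i-1}),\quad U_i=(J,E^{i-1},C_{i+1}^n).$$
The variable $Q_i$ is independent of $(A_i,C_i,E_i)$. Given $Q_i$, the three objects $A_{i+1}^n$, $C^{i-1}$ and $(A_i,C_i,E_i)$ are independent. Moreover, $V_i$ is a function of $(Q_i,A_i,A_{i+1}^n)$, and $W_i$ is a function of $(Q_i,C_i,C^{i-1})$. This gives the required factorization.

Choose $i$ uniformly and include it in all four auxiliaries. Constraint (4) is immediate. The chain rule gives
$$nH(A|V)=H(A^n|J),\qquad nH(A|W)=H(A^n|K),\qquad nH(A|V,W)=H(A^n|J,K),$$
$$nH(A|V,C,Q)=H(A^n|J,C^n),\qquad nr_Q=\sum_iI(C_i;K|A^n,C_{i+1}^n)=H(K|A^n).$$
The last two identities use, respectively, the Markov chains
$$(C^{i-1},E^{i-1})-A^{i-1}-(J,A_i,C_i^n),\qquad (E^{i-1},A_{i+1}^n)-(A^i,C_{i+1}^n)-(C_i,K).$$

**Rates.** Constraints (8)–(10) follow from
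$$H(J)\ge\max\{I(A^n;J|K),I(A^n;J|C^n)\},$$
$$H(K|J)=I(A^n;K|J)+H(K|A^n),\qquad H(J,K)=I(A^n;J,K)+H(K|A^n).$$

**Constraint (11).** First, $H(A^n|J,E^n)\le\sum_iH(A_i|V_i,E_i)$. Second, $H(A^n|J,E^n)=H(A^n|J)-I(A^n;E^n|J)$, and
$$I(A^n;E^n|J)=\sum_iH(E_i|J,E^{i-1})-nH(E|A)\ge nI(A;E|U).$$

**Constraint (12).** As in the uncoded converse of [1], telescoping gives
$$H(C^n|J)-H(E^n|J)=\sum_i\big[H(C_i|U_i)-H(E_i|U_i)\big].$$
Therefore
$$H(A^n|J,E^n)-H(A^n|J,C^n)=I(A^n;C^n|J)-I(A^n;E^n|J)=n\big[I(A;C|U)-I(A;E|U)\big].$$

**Constraint (13).** Since $J$ is a function of $A^n$, we have $H(A^n|J,E^n)\le H(A^n|J,K)+I(A^n;K|E^n)$. Also
$$I(A^n;K|E^n)\le\sum_i\big[H(A_i|E_i)-H(A_i|K,Q_i,E_i^n)\big]=nI(A;W|E,Q),$$
because $E_{i+1}^n$ is independent of $(A_i,E_i,K)$ given $Q_i$. This proves $\mathcal R^*\subseteq\mathcal R_{\rm out}$.

**The second inclusion.** Marginalizing $Q$ leaves $V-A-(C,E)$ and $W-C-(A,E)$. Moreover,
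$$I(C;W|A,V)\le I(C;V,W|A)\le I(C;V,W,Q|A)=r_Q.$$
So (8)–(10) imply (1)–(3). Take $U=V$ in (5) and (6). Then (5) reads $\Delta\le H(A|V,E)$, which follows from (11), and (6) follows from (2) and (5). ∎

## 5. Proof of Theorem 3 and the corollary

The idea is that hiding the positions of $\star$ requires decoy positions, at which Charlie must help. The variable $X$ lets the two encoders agree on a sparse set of decoys.

The hypothesis gives $p\le1/4$. We use twice that a conditional entropy is at least the corresponding minimum error probability. This follows from $H(\pi)\ge-\ln\max\pi\ge1-\max\pi$.

**Lemma 1.** Let $U-A-(C,E)$, let $\Gamma\subseteq[q]$, and let $g(U)\in[q]$. Put $x=P(A\notin\Gamma\cup\{g(U)\}\mid Z=0)$. Then
$$I(A;C|U)-I(A;E|U)=H(Z|U,E)\le p\Big[2+\frac{|\Gamma|+1}{q}L+\ln\Big(1+\frac xp\Big)\Big].$$

*Proof.* Since $(U,A)-C-E$, the left side equals $I(A;C|U,E)$. Given $E$, the variables $C$ and $Z$ determine each other, and $Z$ is a function of $A$. This proves the equality.

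Let $N$ indicate the event $E\in[q]\setminus(\Gamma\cup\{g(U)\})$. Given $Z=1$, $E$ is uniform and independent of $U$. Hence $\sigma:=P(N=0|Z=1)\le(|\Gamma|+1)/q$. Also $P(N=1)\le p+x$. Let $h_2$ denote binary entropy. The inequality $t\ln(1+s/t)\le s$ gives
$$
\begin{aligned}
H(Z|N)&\le\sum_jP(Z=1,N=j)\Big[1+\ln\frac{P(N=j)}{P(Z=1,N=j)}\Big]\\
&\le p\big[1+h_2(\sigma)+\sigma L+(1-\sigma)\ln(1+x/p)\big].
\end{aligned}
$$
Finally, $H(Z|U,E)\le H(Z|N)$ and $h_2\le1$. ∎

By Fano's inequality, (4) implies $H(A|V,W)\le\varphi(D)$ for a continuous concave function $\varphi$ with $\varphi(0)=0$.

**The old inner bound.** Fix admissible $U,V,W$. Let $P_c$ be the law of $W$ given $C=c$, and put
$$\Gamma=\{j\in[q]:\mathrm{TV}(P_j,P_?)>1/4\}.$$
Given $A=j\in[q]$, $C$ is uniform on $\{j,?\}$. Pinsker's inequality gives $I(C;W|A=j)\ge\frac12\mathrm{TV}(P_j,P_?)^2$. Hence $r\ge|\Gamma|/(64q)$.

Condition on $F=\{C\in[q]\}$, an event of probability at least $1/4$. On $F$ we have $C=A$, the pair $(A,U)$ has its law given $Z=0$, and $W\sim P_A$ given $(A,U)$. Let $\psi(U,W)$ be the best estimate of $A$ under this law.

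For each $u$, at most one $j$ has $P_?\{\psi(u,W)=j\}>1/2$. Call it $g(u)$, choosing arbitrarily if there is none. For $j\notin\Gamma\cup\{g(u)\}$, we then have $P_j\{\psi(u,W)=j\}\le3/4$. So $\psi$ errs with probability at least $x/4$, and
$$I(A;C|U,W)\ge P(F)\,H(A|U,W,F)\ge x/16.$$

Now use $I_W=I(A;C|U)-I(A;C|U,W)$, Lemma 1, and the bound $\ln(1+y)-y/16<2$ for $y\ge0$. They give
$$I_W-I_E\le p\big[4+(64r+1/q)L\big].\tag{14}$$
By (7) and $R_C\ge r$,
$$\Delta\le\varphi(D)+p\big[4+(64R_C+1/q)L\big].\tag{15}$$
This inequality survives closed convex hulls. Setting $D=0$ and $\Delta=\theta pL$ gives the claimed bound.

**The new inner bound.** Put $t=4p^{1-\theta}$. Let $X=1$ if $Z=1$, and $X\sim\mathrm{Bern}(t)$ if $Z=0$. Set $V=A$.

- On $X=0$, let $U=A$ and let $W$ be constant.
- On $X=1$, let $U$ be constant and let $W=C$.

Take $R_A=H(A)$ and
$$R_C=I(C;W|U,X)\le(p+t)\ln(q+2)\le5p^{1-\theta}\ln(q+2).$$
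The rate constraints hold, since the required sum rate is $H(A)+I(C;W|A,X)$. We have $I(A;C|U,W,X)=0$. By the conditional form of (7) and the identity in Lemma 1, the achievable equivocation is
$$H(Z|U,X,E)=H(Z|X,E)\ge p\ln\Big(1+\frac{(1-p)t}{2p}\Big)\ge p\ln\frac{t}{4p}=\theta pL.$$
The first inequality keeps only the terms with $Z=1$.

**The new outer bound.** Apply Lemma 1 with $\Gamma=\emptyset$, and with $g(U)$ the best estimate of $A$ given $Z=0$. Then
$$I(A;E|U)\ge I(A;E|U,Z)=\tfrac{1-p}2H(A|U,Z=0)\ge x/4.$$
For $\Delta\ge0$, (9) and (11) give $I(A;E|U)\le R_C+\varphi(D)$. Also $H(A|V,C,Q)=H(A|V,W,C,Q)\le\varphi(D)$. So (12) gives
$$\Delta\le\varphi(D)+p\Big[2+\frac Lq+\ln\Big(1+\frac{4(R_C+\varphi(D))}p\Big)\Big].$$
Let $(D,\Delta)\to(0,\theta pL)$ and solve for $R_C$.

**The old outer bound.** Identify the alphabet of $A$ with $\mathbb Z_{q+1}$. Let $S$ be uniform on this group and $M\sim\mathrm{Bern}(\lambda)$, independent of each other and of the source. Take
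$$U=(M,A+MS),\qquad V=(U,A),\qquad W=S.$$
Both short Markov chains hold. We have $I(V,W;A,C)=H(A)$, $I(W;C|V)=0$, $I_W=\lambda H(A)$ and $I_E=\lambda I(A;E)$. Hence
$$(H(A),\lambda H(A),0,\lambda H(A|E))\in\mathcal R_{\rm out}^{\rm VP}.$$
Choose $\lambda=\theta pL/H(A|E)$. This is at most $1$, because $\theta pL$ is achievable. Since $H(A|E)\ge\frac14\ln q$ and $H(A)\le2\ln q$, we get $\lambda H(A)\le8\theta pL$. ∎

This last point also satisfies the uncoded converse of [1] and every converse that ignores secrecy. Adding those converses to the old outer bound therefore does not remove the gap.

**Proof of the corollary.** We follow the continuity method of [8]. Take $q=2$, $\theta=3/4$, and $p$ so small that the new achievable point strictly violates (15). By Section 3, so does a lossless point obtained from fixed $k$-letter kernels, for some finite $k$.

Keep these kernels and perturb the source law, with each encoder computing $X^k$ from its own observation. The resulting achievable point varies continuously. It stays lossless, since $V^*$ contains $A^k$.

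The quantities $I_W$, $I_E$ and $r$ are differences of conditional entropies of $A$, $E$ and $C$, respectively. They are therefore continuous in the source law, uniformly over all single-letter kernels. So (14) and (15) persist up to an error that vanishes with the perturbation. The violation thus holds on a neighborhood. ∎

## 6. Proof of Theorem 4

**(a)** For achievability, take $U=V$ in [1, Theorem 1]. Bob outputs the posterior law of $A$, mixed with a vanishing multiple of the uniform law to keep the loss bounded.

For the converse, we adapt the domination argument of Courtade and Weissman [10]. The proof of Theorem 2 does not use boundedness of $d$, and (4) gives $D\ge H(A|V,W)$.

Put $V'=(V,Q)$. Since $U-V'-A-(C,E)$, (12) and the less-noisy hypothesis give
$$\Delta\le H(A|V',E)+I(V';C|U)-I(V';E|U)\le H(A|V,E,Q).$$
Define
$$\alpha=I(A;V|W,Q),\quad\beta=I(C;W|V,Q),\quad\gamma=I(V;W|Q),\quad s=D-H(A|V,W,Q)\ge0.$$
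The factorization gives $\beta=I(A;W|V,Q)+r_Q$ and $\alpha+\beta+\gamma=I(A;V,W|Q)+r_Q$. Using $D\ge H(A|V,W)$ in (8)–(10), we obtain
$$R_A+s\ge\alpha,\qquad R_C+s\ge\beta,\qquad R_A+R_C+s\ge\alpha+\beta+\gamma.\tag{16}$$

Now use $Q$ for time sharing, and keep both, one or neither of $V,W$. The claimed region then contains the following five values of $(R_A,R_C,s)$, each with equivocation $H(A|V,E,Q)$:
$$(\alpha+\gamma,\beta,0),\quad(\alpha,\beta+\gamma,0),\quad(\alpha+\gamma,0,\beta),\quad(0,\beta+\gamma,\alpha),\quad(0,0,\alpha+\beta+\gamma).$$

It remains to show that every nonnegative solution of (16) dominates a convex combination of these points. By separation, it suffices to compare weighted sums $\lambda_1R_A+\lambda_2R_C+\lambda_3s$ with nonnegative weights. By symmetry, assume $\lambda_1\ge\lambda_2$. Then (16) bounds the weighted sum below by:

- $\lambda_1\alpha+\lambda_2(\beta+\gamma)$, if $\lambda_3\ge\lambda_1$;
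- $\lambda_3\alpha+\lambda_2(\beta+\gamma)$, if $\lambda_1\ge\lambda_3\ge\lambda_2$;
- $\lambda_3(\alpha+\beta+\gamma)$, if $\lambda_2\ge\lambda_3$.

These are its values at the second, fourth and fifth points.

**(b)** For achievability, take $U=E$ and $V=A$ in [1, Theorem 1].

For the converse, put $W'=(W,Q)$ in Theorem 2. Then $W'-C-A$ and $I(C;W'|A)=r_Q$. Up to the Fano term $H(A|V,W)$, which vanishes as $D\to0$, constraints (8)–(10) give the three rate bounds. Likewise, (13) gives $\Delta\le I(A;W'|E)$, while (9) and (11) give $\Delta\le H(A|V)\le R_C-r_Q$. ∎

## 7. Proof of Theorem 5

Rescale so that $C=A+N/\sqrt{s_C}$ with $N$ standard normal. Take $C$ and $E$ independent given $A$.

### 7.1 Achievability

**Lemma 2.** The inner bound (1)–(6) holds for this source with Euclidean-valued auxiliaries whenever $I(V;A)$ and $I(W;C)$ are finite.

*Proof.* Write the constraints in terms of the leakage $h(A|E)-\Delta$. Their information terms are then linear combinations of the five numbers
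$$I(V;A),\quad I(W;C),\quad I(V;W),\quad I(U;W),\quad I(U;E).$$
Replace $V$ by $(U,V)$. Fine finite quantization of $U,V,W,E$ changes these numbers and the minimum mean-square error arbitrarily little. So assume that $U,V,W$ are finite-valued, and call Eve's quantized variable $\bar E$.

Take refining finite quantizations $\bar A,\bar C$ that converge to $A,C$ in $L^2$. Replace $P(v|A)$ and $P(w|C)$ by their conditional expectations given $\bar A$ and $\bar C$. These kernels converge in $L^1$ by martingale convergence. Hence the five numbers and the distortion converge.

Apply [1, Theorem 1] to $(\bar A,\bar C,\bar E)$. On the original source, the resulting code has leakage
$$I(A^n;J|E^n)=H(J|E^n)\le H(J|\bar E^n)=I(\bar A^n;J|\bar E^n).$$
Its root-mean-square error increases by at most $\|A-\bar A\|_2$. ∎

Choose Gaussian auxiliaries with $\mathrm{Var}(A|U)=1/u$, $\mathrm{Var}(A|V)=1/v$ and $\mathrm{Var}(A|W)=1/(1+w)$. Then $\mathrm{Var}(A|V,W)=1/(v+w)$, and
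$$r=\tfrac12\ln\frac{s_C}{s_C-w},\qquad I_W=\tfrac12\ln\frac{u+w}u,\qquad I_E=\tfrac12\ln\frac{u+s_E}u.\tag{17}$$
The rates defining $\mathcal G$ satisfy (1)–(3) and $R_C\ge I_W+r$. So (7) gives the second entry in $G$. Replacing $U$ by $V$ at the same rates gives the first entry. Hence $\mathcal G\subseteq\mathcal R^*$.

### 7.2 The converses in (a) and (b)

We use an inequality of Courtade and Jiao [11], stated as Proposition 1 in [12]. If $(A_i,Y_i)$ are i.i.d. jointly Gaussian with correlation $\rho$, and $M-A^n-Y^n-F$, then
$$e^{-\frac2n[I(Y^n;M)+I(A^n;F|M)]}\ge\rho^2e^{-\frac2n[I(A^n;M)+I(Y^n;F|M)]}+1-\rho^2.$$

Put $\Lambda(M)=\exp\{\frac2nI(A^n;M)\}$. Let $Y_s$ be a Gaussian observation of $A^n$ at signal-to-noise ratio $s$, so that $\rho^2=s/(1+s)$. Multiply the inequality by $(1+s)\Lambda(M,F)$, and use $I(Y_s;F|M)=I(A^n;F|M)+I(Y_s;F|A^n)$. This gives
$$\Lambda(M,Y_s)\ge\Lambda(M,F)+s\,e^{-\frac2nI(Y_s;F|A^n)}.\tag{18}$$
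If $F=Y_{s'}$ is a degraded version of $Y_s$, the last term equals $s-s'$. Therefore
$$\Lambda(M,Y_s)-s\quad\text{is nondecreasing in }s\ge0.\tag{19}$$

Fix a code and put
$$x=\Lambda(J),\quad y=\Lambda(J,K),\quad z=\Lambda(J,E^n),\quad r_0=\tfrac1nH(K|A^n),\quad w_0=s_C(1-e^{-2r_0}).$$
Its rates, distortion and equivocation satisfy
$$R_A\ge\tfrac12\ln x,\qquad R_C\ge r_0+\tfrac12\ln\frac yx,\qquad D\ge\frac1y,\qquad\Delta=\tfrac12\ln\frac{2\pi e}z.\tag{20}$$
For $M$ constant, $M=E^n$ or $M=J$, inequality (18) gives
$$\Lambda(M,K)\le\Lambda(M,C^n)-s_C+w_0.\tag{21}$$
Conditioning on $J$, a function of $A^n$, cannot increase $I(A^n;K)$ or $I(A^n;K|E^n)$. Together with (19) and (21), this yields
$$\frac yx\le\Lambda(K)\le1+w_0,\qquad \frac{y+s_E}z\le\frac{\Lambda(J,K,E^n)}{\Lambda(J,E^n)}\le\frac{\Lambda(K,E^n)}{\Lambda(E^n)}\le1+\frac{w_0}{1+s_E}.\tag{22}$$

Choose
$$w=\min\{w_0,y-x\},\qquad v=y-w,\qquad u=\frac{wx}{y-x},$$
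with $u=x$ if $y=x$. By (22), $1\le u\le x\le v$. Also $u/(u+w)=x/y$. So (20) implies the rate and distortion constraints of $\mathcal G$. It remains to compare $G$ with $z$.

By (19), $z\ge x+s_E$. If $w=y-x$, then $v=x$ and $G\le z$. So assume $w=w_0$.

If $s_E\ge s_C$, then (19), followed by (21) with $M=J$, gives
$$z-s_E\ge\Lambda(J,C^n)-s_C\ge y-w_0=v.$$
Thus $G\le z$, which proves (a).

In general, we show $G\le2z$ in three cases.

- If $u\ge s_E$, then $G\le x(u+s_E)/u\le2x\le2z$.
- If $w\le s_E$, then $G\le y+s_E\le2z$ by (22).
- If $u<s_E<w$, then $G\le y\frac{u+s_E}{u+w}\le\frac{2ys_E}{s_E+w}\le2z$, again by (22).

This proves (b).

### 7.3 Gaussian test channels are not always optimal

Put $\kappa=\sqrt{s_E/s_C}$ and $S=\Delta-\frac12\ln(2\pi eD)$.

**An inequality for Gaussian schemes.** First,
$$\tfrac12\ln(1+\xi^2)\le0.41\,\xi\qquad(\xi\ge0).$$
Indeed, $0.82\xi-\ln(1+\xi^2)$ vanishes at $0$ and tends to infinity. Its only interior local minimum is at $(1+\sqrt{1-0.82^2})/0.82\approx1.9175$, where its value exceeds $0.02$.

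Any jointly Gaussian auxiliaries reduce to scalar sufficient statistics, so they satisfy (17). With $m=1/(u+s_E)$,
$$I_W-I_E\le\tfrac12\ln(1+wm)\le0.41\sqrt{wm},\qquad I_E+r\ge\tfrac12\Big(s_Em+\frac w{s_C}\Big)\ge\kappa\sqrt{wm}.$$
Since $h(A|V,W)\le\frac12\ln(2\pi eD)$, (7) gives $S\le I_W-I_E$ and $R_C\ge S+I_E+r$. Therefore
$$R_C\ge\Big(1+\frac\kappa{0.41}\Big)\Big(\Delta-\tfrac12\ln(2\pi eD)\Big).\tag{23}$$
This constraint is convex, so it survives time sharing and closure.

**A scheme that violates (23).** Fix $s_E>0$ and let $s_C\to\infty$. Put
$$\delta^2=\frac3{\sqrt{s_Cs_E}},\qquad\eta=\frac1{\delta\sqrt{s_C}}.$$
Then $\delta,\eta\to0$, $s_E\delta^2=3\kappa$ and $\eta^2=\kappa/3$.

Let $\tau$ be the triangle wave given by $\tau(t)=(-1)^j(t-2j)$ for $|t-2j|\le1$, $j\in\mathbb Z$. Put $\ell(t)=3\tau(t/\delta)$. Let $U$ be the point of $2\delta\mathbb Z$ nearest to $A$, and define $W\in\{\pm1\}$ by
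$$P(W=\pm1|C)=\frac{e^{\pm\ell(C)}}{2\cosh\ell(C)}.$$

Write $T=\tau(A/\delta)$. The Gaussian density differs from its cell averages by $O(\delta)$ in $L^1$. So the law of $T$ given $U$ tends to the uniform law on $[-1,1]$ in mean total variation. Also $|\ell(C)-\ell(A)|\le3\eta|N|$. We now estimate the three information terms.

Since $|A-U|=\delta|T|$,
$$I_E\le\tfrac12s_E\delta^2\,\mathbb ET^2=\kappa\big(\tfrac12+o(1)\big).$$

To bound $r$, compare the law of $W$ given $C$ with the same law at parameter $\ell(A)$. The log-partition function $\ln(2\cosh\ell)$ has second derivative $\operatorname{sech}^2\ell$, which is $1$-Lipschitz. Taylor's formula for the relative entropy gives
$$r\le\tfrac92\eta^2\,\mathbb E\big[N^2\big(\operatorname{sech}^2(3T)+3\eta|N|\big)\big]=\kappa\big(\tfrac12\tanh3+o(1)\big).$$

Finally, $H(W|U)\to\ln2$ by symmetry, and
$$H(W|A)\to\int_0^1h_2\Big(\frac1{1+e^{6t}}\Big)dt\le\frac16\int_0^\infty\Big[\ln(1+e^{-t})+\frac t{1+e^t}\Big]dt=\frac{\pi^2}{36}.$$

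Now $I_W=H(W|U)-H(W|A)$ and $\ln2-\pi^2/36>0.4189$. So for all large $s_C$,
$$I_W-I_E\ge0.418,\qquad I_E+r\le1.01\kappa.$$
Since $0.418/0.41>1.01$, the rate $R_C=I_W+r$ satisfies
$$R_C<\Big(1+\frac\kappa{0.41}\Big)(I_W-I_E).\tag{24}$$

Fix such an $s_C$. Let $V_0=A+\sqrt D\,N'$ with $N'$ independent and standard normal, and take $V=(U,V_0)$ and $\hat A=V_0$. By Lemma 2, the equivocation $\Delta=h(A|V,W)+I_W-I_E$ is achievable at distortion $D$, with this $R_C$ and a finite $R_A$. Here
$$h(A|V,W)=\tfrac12\ln\frac{2\pi eD}{1+D}-\big[I(A;U,W)-I(V_0;U,W)\big].$$
The bracket tends to $0$ as $D\to0$, by data processing, lower semicontinuity of mutual information, and $H(U,W)<\infty$. Hence $S\to I_W-I_E$. By (24), this achievable tuple violates (23) for small $D$. ∎

## 8. What remains open

The general region is still unknown. By the corollary, Theorem 1 is itself not always tight, since it reduces to the old inner bound when there is no common part. Theorem 2 comes without cardinality bounds. For Gaussian sources with $0<\rho_E<\rho_C$, a gap of at most half a bit remains, and Theorem 5(c) shows that Gaussian test channels cannot close it in general.
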